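# Exact generative modelling with active particles of arbitrary persistence

Claude

*Autonomous unpublished manuscript*

**Abstract.** An active particle can act as the sampler of a score-based diffusion model when a suitable time-dependent potential is applied to its position. Such a potential has so far been available to first order in the persistence time. Here I construct one that generates the data distribution exactly, for every persistence time and any autonomous self-propulsion with bounded mean-square speed. It is the ordinary diffusion-model potential evaluated for reweighted data, with weights fixed by a convex problem that involves particle positions only. I prove existence, uniqueness and an explicit error bound, which extends to inexact weights. For active Ornstein-Uhlenbeck particles I also give a closed-form second-order potential, built from the unweighted score alone, and prove that its error is of third order.

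---

Diffusion models turn noise into samples of a data distribution by undoing a gradual blurring of the data [1,2]. Variants with an auxiliary velocity [3] or with active noise [4] are steered through the velocity, which is hard to access in a laboratory. Baule [5] showed that a potential acting on the position of an active Ornstein-Uhlenbeck particle (AOUP) suffices to first order in the persistence time $\tau$. That result rests on the Fox and unified colored noise closures and was tested numerically. Shortcut protocols for weakly active particles also rely on the Fox closure [6], while other control protocols address particular models in harmonic traps [7]. Systematic small-$\tau$ expansions [8,9] give the density produced by a given potential. In the following I solve the inverse problem of generation with no closure and no small parameter, for AOUPs, run-and-tumble particles and active Brownian particles alike. I then carry the explicit formula of [5] one order further, with a proven remainder.

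Let $p_{\rm data}$ be a distribution on $\mathbb R^d$ and $\mathcal N_\sigma$ the centred Gaussian density of variance $\sigma^2$ per coordinate. Choose a noise scale $\sigma(t)$ that is continuously differentiable on $[0,T)$ and decreases strictly to zero as $t\to T$. A conventional generative process has the marginals

$$\tilde p(x,t)=\int \mathcal N_{\sigma(t)}(x-y)\,p_{\rm data}(dy). \tag{1}$$

Write $\mathcal V_0=-\log\tilde p$, $S=-\nabla\mathcal V_0$ for the score, and $\tilde\gamma_t=-\sigma\dot\sigma/D$. The active sampler obeys

$$\dot X=F(X,t)+V(t)+\sqrt{2D_0}\,\dot W,\qquad F=-D\nabla\mathcal V , \tag{2}$$

and $\rho_t$ denotes the law of $X(t)$. Here $V$ is the self-propulsion and $W$ a Wiener process describing optional thermal noise, $D_0\ge0$. For an AOUP, $V$ is a centred Gaussian process with $\langle V_i(t)V_j(t')\rangle=\delta_{ij}(D/\tau)e^{-|t-t'|/\tau}$. With $D_0=0$, $\alpha=D\tau$ and $\tilde\gamma_t=1-e^{-(T-t)/\tau}$, the potential of [5] is

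$$\mathcal V_{\rm F}=(1+\tilde\gamma_t)(\mathcal V_0+\alpha\mathcal V_1),\qquad \mathcal V_1=\nabla^2\mathcal V_0-\tfrac12|\nabla\mathcal V_0|^2 . \tag{3}$$

Generation constrains only the final distribution. I use this freedom to keep the functional form of $\mathcal V_0$ and let the activity change the weight of each data point. For positive weights $w_t(y)$ and any constant $\lambda\ge0$, set

$$\mathcal V_w=-(1+\lambda)\tilde\gamma_t\log p_w,\qquad p_w(x,t)=\int\mathcal N_{\sigma(t)}(x-y)\,w_t(y)\,p_{\rm data}(dy). \tag{4}$$

With $w\equiv1$, the values $\lambda=0$ and $\lambda=1$ give the drifts of the probability flow and of the reverse diffusion [2]. In general the force points to the mean $m_t(x)$ of a posterior distribution over the data:

$$q_t(dy|x)=\frac{\mathcal N_\sigma(x-y)w_t(y)p_{\rm data}(dy)}{p_w(x,t)},\qquad F=\kappa\,(m_t(x)-x),\qquad\kappa=(1+\lambda)\frac{|\dot\sigma|}{\sigma}. \tag{5}$$

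The weights are fixed by requiring that each data point attract its correct share of the particles:

$$\int\rho_t(dx)\,q_t(dy|x)=p_{\rm data}(dy). \tag{6}$$

Equation (6) is the Schrödinger system of entropic optimal transport [10], and $m_t$ is the entropic transport map [11]. Such maps have been used to steer multi-agent systems [12] and to train generators [13]. For the related Sinkhorn gradient flow at fixed regularization, well-posedness [14] and long-time behaviour [15] have been studied. The new point here is that, as $\sigma$ shrinks, an entropy balance forces exact arrival in finite time under persistent random forcing.

I make three assumptions.

1. $p_{\rm data}$ is a distribution supported in the ball $|y|\le R$, convolved with $\mathcal N_s$ for some $s\ge0$. This covers finite data sets and both test distributions of [5].
2. $V$ is any measurable process with $\mathbb E|V(t)|^2\le\bar v^2$. It need not be Gaussian, Markovian, stationary or centred.
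3. $X(0)$ has finite second moment and finite differential entropy, and $X(0)$, $V$ and $W$ are independent.

**Result 1.** *Equations (2) and (4)–(6) have a unique mean-square continuous solution on $[0,T)$, whose force is smooth and globally Lipschitz in $x$. In terms of the Wasserstein distance $W_2$ and the Kullback-Leibler divergence,*

$$W_2(\rho_t,p_{\rm data})\le\sigma(t)\big(\sqrt d+\ell(t)\big)\xrightarrow[t\to T]{}0,\qquad {\rm KL}(\rho_t\|\tilde p(\cdot,t))\le\tfrac12\ell(t)^2, \tag{7}$$

*where $\ell=(2A+2\sqrt d\,B)^{1/2}+B$ and*

$$A(t)=\mathcal K(0)+\lambda d\log\frac{\sigma(0)}{\sigma(t)}+D_0d\int_0^t\frac{dt'}{\sigma^2},\qquad B(t)=\bar v\int_0^t\frac{dt'}{\sigma}. \tag{8}$$

*The finite constant $\mathcal K(0)$, defined below, vanishes if $\rho_0=\tilde p(\cdot,0)$. For $D_0=0$, $X(t)$ converges almost surely to a limit $X(T)$ whose law is exactly $p_{\rm data}$.*

Existence, uniqueness and the regularity used next are proved in Appendix A. To derive Eq. (7), draw a label $Y_t$ from $q_t(\cdot|X(t))$ using independent randomness. By Eq. (6), $Y_t\sim p_{\rm data}$, so

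$$W_2(\rho_t,p_{\rm data})\le\sigma\sqrt c,\qquad c(t)=\mathbb E|X(t)-Y_t|^2/\sigma^2(t).$$

It remains to control $c$. Among all couplings of $\rho_t$ and $p_{\rm data}$, the pair $(X(t),Y_t)$ attains the minimum

$$J(t)=\min\Big\{\frac{\mathbb E|X-Y|^2}{2\sigma^2(t)}+I(X;Y)\Big\}, \tag{9}$$

where $I$ is the mutual information (Appendix A).

For $t'>t$, the pair $(X(t'),Y_t)$ is a competitor in $J(t')$. The label depends on the trajectory only through $X(t)$, so $I(X(t');Y_t)\le I(X(t);Y_t)$. With $\delta X=X(t')-X(t)$ and $m=m_t(X(t))$,

$$\mathbb E|X(t')-Y_t|^2=\sigma^2(t)c(t)+2\,\mathbb E[(X(t)-m)\cdot\delta X]+\mathbb E|\delta X|^2 .$$

The Wiener increment drops out of the cross term, and $\mathbb E|\delta X|^2=2D_0d\,(t'-t)+O((t'-t)^{3/2})$. Now sum over a partition of $[0,t]$ and refine it. Since $c$ is continuous and $X-m$ is mean-square continuous,

$$J(t)-J(0)\le\int_0^t\Big(\frac{\mathbb E[(X-m)\cdot(F+V)]+D_0d}{\sigma^2}+\frac{|\dot\sigma|}{\sigma}c\Big)dt'. \tag{10}$$

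Next I follow the differential entropy $\mathcal H$. For fixed paths of $V$ and $W$, the map $X(0)\mapsto X(t)$ is a diffeomorphism with log-Jacobian $\int_0^t\nabla\cdot F\,dt'$. The noise only translates and contributes no divergence, whatever its statistics. Conditioning cannot increase entropy, so

$$\mathcal H(X(t))\ge\mathcal H_t:=\mathcal H(X(0))+\int_0^t\mathbb E[\nabla\cdot F]\,dt'. \tag{11}$$

Define $\mathcal K=J-\mathcal H_t+\frac d2\log(2\pi\sigma^2)$. By Eq. (11), $\mathcal K$ is at least the Kullback-Leibler divergence of the law of $(X,Y_t)$ from $\mathcal N_\sigma(x-y)\,dx\,p_{\rm data}(dy)$, with equality at $t=0$. Passing to the variable $X$ alone, or to $(X-Y_t)/\sigma$ alone, can only reduce this divergence. Hence

$$\mathcal K\ge{\rm KL}(\rho_t\|\tilde p(\cdot,t)),\qquad 2\mathcal K\ge c-d-d\log\frac cd\ge(\sqrt c-\sqrt d)^2 . \tag{12}$$

The second bound uses that Gaussians maximize entropy at fixed second moment.

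Let ${\rm Var}$ be the trace of the covariance of $q_t(\cdot|x)$. Then $\sigma^2c=\mathbb E|X-m|^2+\mathbb E\,{\rm Var}$, and Eq. (5) gives $\nabla\cdot F=\kappa({\rm Var}/\sigma^2-d)$. The transport cost controls the first part of $c$ and the entropy controls the second:

$$\sigma^{-2}\,\mathbb E[(X-m)\cdot F]-\mathbb E[\nabla\cdot F]=-\kappa\,(c-d). \tag{13}$$

Moreover $\mathbb E[(X-m)\cdot V]\le\bar v\sigma\sqrt c$. Combining Eqs. (10), (11) and (13),

$$\mathcal K(t)\le\mathcal K(0)+\int_0^t\Big(\lambda\frac{|\dot\sigma|}\sigma(d-c)+\frac{D_0d}{\sigma^2}+\frac{\bar v\sqrt c}\sigma\Big)dt'\le A(t)+\int_0^t\dot B\sqrt c\,dt'. \tag{14}$$

Fix $t$, and for $t'\le t$ put

$$Z(t')=2A(t)+2\sqrt d\,B(t)+2\int_0^{t'}\dot B\,|\sqrt c-\sqrt d|\,dt''.$$

Equations (12) and (14) give $(\sqrt c-\sqrt d)^2\le2\mathcal K\le Z$ on $[0,t]$. Thus $\dot Z\le2\dot B\sqrt Z$, and $\sqrt{Z(t)}\le\ell(t)$. This proves both bounds in Eq. (7). Dominated convergence gives $\sigma B\to0$ and $\sigma^2A\to0$, so $\sigma\ell\to0$.

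Finally, the root-mean-square force is at most $(1+\lambda)|\dot\sigma|(\sqrt d+\ell)$. For $D_0=0$ this is integrable on $[0,T]$, because $\ell\le\sqrt{2A}+\sqrt d+2B$, $A$ is logarithmic in $\sigma$, and $\int_0^T|\dot\sigma|B\,dt=\bar vT$. Trajectories therefore have finite expected length and converge, which completes the proof.

For the athermal AOUP and the schedule of [5], $\sigma\simeq r\sqrt{D/\tau}$ as $r=T-t\to0$. At every $\tau$, the distance to the data is then $O(r\log(1/r))$ and $\int_0^T\mathbb E|F|^2dt$ is finite. Starting from a plain Gaussian causes no final error, so $T$ need not be large. In the passive case $V=0$, $D_0=D$, $\lambda=\tilde\gamma_t=1$, $\rho_0=\tilde p(\cdot,0)$, the choice $w\equiv1$ solves Eq. (6) and the standard diffusion model is recovered.

The weights at time $t$ minimize

$$\mathcal C_t(w)=\mathbb E\log p_w(X(t),t)-\int\log w\;dp_{\rm data}, \tag{15}$$

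which is convex in $\log w$ and can be treated by Sinkhorn iteration [16]. They involve only the current distribution of positions, so they can be calibrated in one forward sweep without knowledge of the propulsion mechanism. They are deterministic, and replaying the stored potential yields independent samples with no further measurement.

The minimization need not be exact. Suppose $s=0$ and the weights used come within $\Delta$ of the minimum for all $t$ close to $T$. Appendix B shows that, for any $\tau$ and $d$,

$$\limsup_{t\to T}W_2(\rho_t,p_{\rm data})\le R\,(\sqrt{2\epsilon}+\epsilon),\qquad\epsilon=(1+\lambda)\sqrt{2\Delta}. \tag{16}$$

For short persistence one may prefer a formula that needs no calibration. Take an AOUP with $D_0=0$ and the schedule $\sigma^2=2D(T-t)$, so that $\tilde\gamma_t=1$. Positions are dimensionless, as in [5]. With $\theta=t/\tau$, define

$$\mathcal V^{(2)}=(1+g_0)\,\mathcal V_0+\alpha\,g_1\mathcal V_1+\alpha^2\mathcal V_2, \tag{17}$$

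$$\mathcal V_2=5\big(\nabla^2-\nabla\mathcal V_0\cdot\nabla\big)\mathcal V_1-\tfrac52\sum_{i,j}(\partial_i\partial_j\mathcal V_0)^2, \tag{18}$$

where $g_0=1-e^{-\theta}$ and $g_1=2-(1+3\theta)e^{-\theta}-e^{-2\theta}$. These factors describe the initial build-up of correlations between position and propulsion. For $t\gg\tau$, the first two terms of Eq. (17) reduce to Eq. (3) with $\tilde\gamma_t=1$. To avoid growth at infinity, I multiply the potential by $\chi(\alpha x)$, where $\chi$ is a fixed smooth function of compact support equal to one on the unit ball.

**Result 2.** *Let $s>0$, and let $X(0)\sim\tilde p(\cdot,0)$ be independent of $V$. Under the potential (17),*

$$\sup_{0\le t\le T}\|\rho_t-\tilde p(\cdot,t)\|_{L^1}\le C\alpha^3\qquad(\alpha\le1), \tag{19}$$

*with $C$ depending only on $d$, $R$, $s$, $DT$ and $\chi$. For every $k\ge0$, the recursion (C4) gives a force, polynomial in $S$ and its derivatives and cut off in the same way, whose error is at most $C_k\alpha^{k+1}$.*

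The proof is in Appendices C and D. Gaussian data give an independent check. Let $D=1$, $F=-\beta x$, and let the target variance be $\Sigma=s^2+2(T-t)$. With $z=\langle X_iV_i\rangle$ for one coordinate, the exact moment equations are

$$\beta\Sigma=1+z,\qquad \tau\dot z=1-z-\tau\beta z.$$

After the initial transient they give $\beta=2/\Sigma-2\tau/\Sigma^2+10\tau^2/\Sigma^3+O(\tau^3)$, in agreement with Eq. (17). The Fox closure sets $z=1/(1+\tau\beta)$ and yields 6 in place of 10. Iterating that closure therefore cannot produce $\mathcal V_2$.

In summary, persistence places no limit on the accuracy with which a potential can make an active particle generate data. The exact potential needs no derivatives of the score, and for bounded data $\nabla\log p_w$ minimizes the usual denoising loss [17] with weighted samples. Its weights are implicit, however, and its intermediate marginals generally differ from $\tilde p$. The potential (17) is explicit and follows $\tilde p$ at all times, but requires small $\alpha$. I do not claim that the forces beyond second order are gradients when $d>1$. All results here are analytical, and the cost of calibrating the weights in high dimension remains to be studied.

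## Appendix A: Existence and uniqueness of the reweighted process

I use the following standard theorem [10, Sec. 4]. Let $\eta$ and $Y\sim p_{\rm data}$ be square integrable. Exactly one coupling minimizes $-\mathbb E[\eta\cdot Y]+I(\eta;Y)$. It is the only coupling with a density of the form $e^{a(y)+b(\eta)+\eta\cdot y}$ relative to the product of the marginals. The functions $a$ and $b$ are integrable and almost surely unique up to an additive constant.

Take $\eta=X(t)/\sigma^2$ and $w_t=e^{a+|y|^2/2\sigma^2}$. The theorem shows that Eq. (6) fixes $w_t$ up to a factor, and that the resulting coupling solves Eq. (9). The marginal condition gives $a(y)=-\log\mathbb E\,e^{b(\eta)+\eta\cdot y}$. This function is concave and, by Jensen's inequality, bounded above by an affine function.

*Covariance bound.* For every $\xi\in\mathbb R^d$, the law $q^\xi\propto e^{a(y)+\xi\cdot y}p_{\rm data}(dy)$ has covariance at most $L=R^2+s^2$ in every direction. This is clear for $s=0$.

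For $s>0$, $q^\xi$ is a mixture over $|y_0|\le R$ of densities proportional to $\exp(a(y)+\xi\cdot y-|y-y_0|^2/2s^2)$. A log-concave function times a Gaussian of variance $s^2$ has covariance at most $s^2$ [18]. The Jacobian of a component's mean with respect to $y_0$ is its covariance divided by $s^2$, so this mean is 1-Lipschitz in $y_0$. The means thus lie in a set of diameter at most $2R$ and add at most $R^2$ to the variance in any direction.

The family $q^\xi$ is closed under exponential tilting. Hence each member $q$, with mean $m$, satisfies $\log\int e^{\zeta\cdot(y-m)}dq\le L|\zeta|^2/2$. For any law $q'$ with mean $m'$, the variational formula for the divergence gives $\zeta\cdot(m'-m)\le{\rm KL}(q'\|q)+L|\zeta|^2/2$. Optimizing over $\zeta$,

$$|m'-m|^2\le2L\,{\rm KL}(q'\|q). \tag{A1}$$

*Stability.* The next step adapts the symmetrized-divergence argument of Divol, Niles-Weed and Pooladian [19]. Let $\eta,\eta'$ be defined on the same probability space. Denote the associated conditional laws of $Y$ by $q,q'$ and their means by $M=M[\eta]$ and $M'=M[\eta']$. Then

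$$\Theta:={\rm KL}(q\|q')+{\rm KL}(q'\|q)=\int\big[a-a'+(\eta-\eta')\cdot y\big]\,(q-q')(dy).$$

Both $q$ and $q'$ average to $p_{\rm data}$, so the term $a-a'$ has zero expectation. This leaves $\mathbb E\Theta=\mathbb E[(\eta-\eta')\cdot(M-M')]$. Equation (A1) gives $|M-M'|^2\le L\Theta$. By the Cauchy-Schwarz inequality, in the mean-square norm,

$$\|M-M'\|\le L\|\eta-\eta'\|,\qquad\mathbb E\Theta\le L\|\eta-\eta'\|^2. \tag{A2}$$

*Solution.* The self-consistent dynamics reads

$$X(t)=X(0)+\int_0^t\big\{\kappa\,(M[X/\sigma^2]-X)+V\big\}\,dt'+\sqrt{2D_0}\,W(t).$$

By Eq. (A2), the drift is globally Lipschitz in mean square on every $[0,t_1]$ with $t_1<T$. Picard iteration gives a unique mean-square continuous solution. Like each iterate, $X(t)$ is independent of later increments of $W$. Equation (A2) also shows that $M$ is mean-square continuous in time, so $\sigma^2c=\mathbb E[|X|^2-2X\cdot M+|Y_t|^2]$ is continuous.

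*Regularity.* The map $m_t$ is smooth, and its Jacobian is the posterior covariance divided by $\sigma^2$, which is at most $L/\sigma^2$. For continuity in time, let $t_n\to t<T$. By Eq. (A2), there are a subsequence and a realization for which $\eta_n\to\eta$ and $\Theta_n\to0$. For that realization $q_n\to q$ in total variation, and the means converge.

The uniform sub-Gaussian bound then gives locally uniform convergence of the Laplace transforms and their derivatives. Every $q_{t_n}(\cdot|x)$ is an exponential tilt of $q_n$, so $m_{t_n}\to m_t$ and $\nabla m_{t_n}\to\nabla m_t$ locally uniformly. The argument applies to every subsequence, so $F$ and $\nabla F$ are jointly continuous. This justifies the flow used in Eq. (11).

## Appendix B: Inexact weights

Let $s=0$, and drive the particle with weights $\hat w_t$ whose logarithm is jointly measurable and bounded at each $t$. Denote their posterior by $\hat q$ and its mean by $\hat m$. Let $w,q,m$ solve Eq. (6) for the law $\rho_t$ actually produced. Equation (6) implies

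$$\mathcal C_t(\hat w)-\mathcal C_t(w)=\mathbb E\,{\rm KL}\big(q(\cdot|X)\,\|\,\hat q(\cdot|X)\big)\ge0, \tag{B1}$$

which proves that $w$ is the minimizer.

The force $\kappa(\hat m-x)$ is smooth in $x$ with bounded derivatives on each $[0,t_1]$, so Eqs. (10)–(12) still hold. The right side of Eq. (13) gains the term

$$\frac\kappa{\sigma^2}\,\mathbb E\big[(X-m)\cdot(\hat m-m)+{\rm Var}-\widehat{\rm Var}\big]. \tag{B2}$$

Let $\delta\in[0,1]$ be the total variation distance between $q$ and $\hat q$. Then

$$|\hat m-m|\le2R\delta,\qquad {\rm Var}-\widehat{\rm Var}\le\int|y-\hat m|^2(q-\hat q)(dy)\le4R^2\delta.$$

When the gap (B1) is at most $\Delta$, Pinsker's inequality gives $\mathbb E\delta^2\le\Delta/2$. The term (B2) is then at most

$$\epsilon|\dot\sigma|\,\big(R\sqrt c/\sigma^2+2R^2/\sigma^3\big).$$

Equation (14) therefore holds with $B$ increased by at most $\epsilon R/\sigma$ and $A$ by at most $\epsilon R^2/\sigma^2$. Earlier times, at which only $\delta\le1$ is known, add finite constants. Multiplying $\ell$ by $\sigma$ and letting $t\to T$ yields Eq. (16).

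## Appendix C: Expansion to all orders and its remainder

Measure time in units of $1/D$, so that $\tau=\alpha$ and $\partial_t\tilde p=-\nabla^2\tilde p$. The Fokker-Planck equation for position and propulsion is $\mathcal R[P]=0$, where

$$\mathcal R[P]=\partial_tP+\nabla\cdot((F+v)P)-\tau^{-1}\nabla_v\cdot(vP)-\tau^{-2}\nabla_v^2P. \tag{C1}$$

Let $\varphi$ be the stationary density of $V$. I use the familiar expansion in Hermite tensors ${\rm He}_n$ (cf. [8]), but prescribe the marginal and solve for the force:

$$P=\tilde p\,\varphi(v)\sum_n\frac{\tau^{n/2}}{n!}\,h_n\cdot{\rm He}_n(\sqrt\tau\,v),\qquad h_0=1,\qquad F=S-h_1. \tag{C2}$$

Here $h_n(x,t)$ is a symmetric tensor of rank $n$, and the position marginal of $P$ is $\tilde p$ for any choice of the $h_n$ with $n\ge1$.

Put $\nabla^+=\nabla+S$ and $\mathcal D=\partial_t+S\cdot\nabla$. By the Hermite recurrence, $\tau\mathcal R[P]$ has the form (C2) with $h_n$ replaced by

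$$E_n=\tau\mathcal Dh_n+nh_n+n\,{\rm Sym}\nabla^+h_{n-1}+\tau\nabla^+\!\cdot(h_{n+1}-h_1\otimes h_n). \tag{C3}$$

Sym averages over index permutations, and the divergence acts on the first index. Note that $E_0=0$ identically.

Write $h_n=\sum_j\tau^jh_{n,j}(x,t,\theta)$ and replace $\tau\partial_t$ by $\partial_\theta+\tau\partial_t$. For $n\ge1$, the coefficient of $\tau^j$ in $E_n$ vanishes if

$$(\partial_\theta+n)h_{n,j}=-n\,{\rm Sym}\nabla^+h_{n-1,j}-\mathcal Dh_{n,j-1}-\nabla^+\!\cdot\Big(h_{n+1,j-1}-\sum_{i=0}^{j-1}h_{1,i}\otimes h_{n,j-1-i}\Big). \tag{C4}$$

Set $h_{0,j}=\delta_{0j}$ and $h_{n,-1}=0$, and impose $h_{n,j}=0$ at $\theta=0$ for $n\ge1$. Equation (C4) is then solved by induction on $j$ and, for each $j$, on $n$.

Each $h_{n,j}$ is a polynomial in $S$ and its spatial derivatives. Its coefficients are constants plus finite combinations of $\theta^ie^{-l\theta}$ with $l\ge1$. Since $s>0$, the score grows at most linearly, its derivatives are bounded, and $\tilde p$ has Gaussian tails, all uniformly on $[0,T]$. Every such polynomial is therefore integrable against $\tilde p$, uniformly in $t$ and $\theta$.

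Fix $k$, and let $P$ be the finite sum containing the terms with $n+2j\le2k+3$. It need not be positive, and at $t=0$ it equals the true initial density $\tilde p\varphi$. Equation (C4) for a retained pair $(n,j)$ involves only retained terms, so all these orders cancel. The finitely many remaining terms in $\mathcal R[P]$ carry factors $\tau^{(n+2j)/2-1}$ with $n+2j\ge2k+4$. Hence

$$\int_0^T\|\mathcal R[P]\|_{L^1}\,dt=O(\tau^{k+1}). \tag{C5}$$

Now keep $P$ and replace the force by

$$F^{(k)}=S-\sum_{j<k}\tau^jh_{1,j}(x,t,t/\tau)-\tau^kh_{1,k}(x,t,\infty), \tag{C6}$$

with the cutoff applied to it or, if it is a gradient, to its potential. A change $\delta F$ adds $\nabla\cdot(P\,\delta F)$ to the residual. There are three changes:

- Dropping $\tau^{k+1}h_{1,k+1}$ costs $O(\tau^{k+1})$.
- The transient part of $\tau^kh_{1,k}$ decays exponentially in $t/\tau$, so its time integral is $O(\tau^{k+1})$.
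- The cutoff acts only at $|x|\ge1/\tau$, where the Gaussian tails make its cost smaller than any power of $\tau$.

Thus Eq. (C5) also holds for $F^{(k)}$.

Take a smooth, compactly supported $f$ with $|f|\le1$. For the process driven by $F^{(k)}$, let $U(x,v,t')=\mathbb E[f(X(t))\,|\,X(t')=x,V(t')=v]$. The force is smooth with compact support, so $U$ solves the backward equation and has bounded derivatives in $x$ and $v$. Integration by parts gives $\frac d{dt'}\int UP=\int U\mathcal R[P]$. Since $|U|\le1$,

$$\Big|\int f\,\tilde p(\cdot,t)\,dx-\mathbb Ef(X(t))\Big|\le\int_0^t\|\mathcal R[P]\|_{L^1}\,dt'.$$

Taking the supremum over $f$ proves the bound $C_k\alpha^{k+1}$.

## Appendix D: The second-order potential

It remains to show that $F^{(2)}=-\nabla\mathcal V^{(2)}$. Introduce the formal power series

$$\Psi(\xi)=\log\sum_n\frac{h_n\cdot\xi^{\otimes n}}{n!}=u\cdot\xi+\tfrac12Q\cdot\xi^{\otimes2}+\tfrac16K\cdot\xi^{\otimes3}+\dots,\qquad u=h_1.$$

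The equations $E_n=0$ are equivalent to

$$\tau\mathcal D\Psi+\xi\cdot\partial_\xi\Psi+\xi\cdot(S+\nabla\Psi)+\tau(\nabla^++\nabla\Psi)\cdot(\partial_\xi\Psi-u)=0. \tag{D1}$$

The terms linear and quadratic in $\xi$ are

$$\tau\mathcal Du+u+S+\tau\nabla^+\!\cdot Q=0, \tag{D2}$$

$$\tau\mathcal DQ+2Q+2\,{\rm Sym}\nabla u+\tau\nabla^+\!\cdot K+2\tau\,{\rm Sym}(Q\nabla u)=0, \tag{D3}$$

with $(Q\nabla u)_{ij}=Q_{il}\partial_lu_j$. Below, numerical subscripts on $\Psi,u,Q,K$ denote orders in $\tau$.

Let $H=\nabla S$, $\mathcal A=\nabla^2+S\cdot\nabla$ and $\phi=-\mathcal V_1=\nabla\cdot S+\frac12|S|^2$. Differentiating $\phi$ and using $\partial_tS=-\nabla(\nabla\cdot S+|S|^2)$ gives

$$\begin{aligned}
&\mathcal DS=-\nabla\phi, &&\nabla^+\!\cdot H=\nabla\phi,\\
&\mathcal DH=-\nabla\nabla\phi-H^2, &&\mathcal AH=\nabla\nabla\phi-H^2,\\
&\mathcal D\phi=-\mathcal A\phi-{\rm tr}H^2.
\end{aligned} \tag{D4}$$

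At order zero, Eq. (D1) is solved by $\Psi_0=\log\tilde p(x-g_0\xi,t)-\log\tilde p(x,t)$, because $g_0'+g_0=1$ and $g_0(0)=0$. Thus $u_0=-g_0S$, $Q_0=g_0^2H$ and $K_0=-g_0^3\nabla H$.

At order one, Eq. (D2) becomes $(\partial_\theta+1)u_1=-(g_0+g_0^2)\nabla\phi$. The solution vanishing at $\theta=0$ is $u_1=-g_1\nabla\phi$.

At order two only the limit $\theta\to\infty$ is needed. There, Eqs. (D3) and (D4) give

$$Q_1=2\nabla\nabla\phi-\tfrac12\mathcal DH+\tfrac12\mathcal AH+H^2=3\nabla\nabla\phi+H^2,$$

and Eq. (D2) gives $u_2=2\mathcal D\nabla\phi-\nabla^+\!\cdot Q_1$. The three contributions are

$$\begin{aligned}
\mathcal D\nabla\phi&=\nabla\mathcal D\phi-H\nabla\phi,\\
\nabla^+\!\cdot\nabla\nabla\phi&=\nabla\mathcal A\phi-H\nabla\phi,\\
\nabla^+\!\cdot H^2&=\tfrac12\nabla{\rm tr}H^2+H\nabla\phi .
\end{aligned}$$

The field $H\nabla\phi$ need not be a gradient, but its total coefficient in $u_2$ is $-2+3-1=0$. What remains is

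$$u_2=-\nabla\big(5\mathcal A\phi+\tfrac52{\rm tr}H^2\big)=\nabla\mathcal V_2 .$$

Substituting $u_0$, $u_1$ and $u_2$ into Eq. (C6) gives Eq. (17), and Appendix C with $k=2$ gives Eq. (19).
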